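# A short proof for compressed dynamic fully indexable dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domingues showed that a dynamic set of $n$ integers below $u\le 2^w$ can be stored in $\lg\binom un+O(nw^\epsilon/\epsilon)$ bits, with rank, select and updates in worst-case time $O(1/\epsilon+\log_w n)$. We give a short, self-contained proof. A single construction, with redundancy $O(n\log w)$ and time $O(1+\log_w n)$, covers every $\epsilon$. The main observation is that a fusion node need not store or update its mask and multiplier: both can be computed during each query from the list of branching positions.

## 1. Introduction

A *dynamic fully indexable dictionary* (FID) maintains a set $S\subseteq\{0,\dots,u-1\}$ of size $n$ under insertions and deletions. It answers $\mathrm{rank}_b$ and $\mathrm{select}_b$, for $b\in\{0,1\}$, on the characteristic vector of $S$. Its *redundancy* is its space in bits minus $\lg\binom un$.

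We use the model of [D1]. The machine is a word RAM with $w\ge\lg u$, addition, subtraction, multiplication, shifts and bitwise operations. The values $u$ and $n$ are known to the structure. Space is measured in the model $\mathcal M_B$: it is the position of the highest memory bit in use. A constant number of working registers and a table of $\operatorname{polylog}w$ words depending only on $w$ are free.

### Previous results

Pătraşcu and Thorup [PT] support rank, $\mathrm{select}_1$ and updates in $O(1+\log_w n)$ time using $O(nw)$ bits. This time is optimal [FS]. Kuszmaul, Liang and Zhou [KLZ] obtain much smaller redundancy for large $n$, using randomization and amortization. The theorem we reprove is the following.

**Theorem A** (Domingues [D1, Theorem 1])**.** *For every $0<\epsilon\le 1/2$ there is a deterministic dynamic FID with redundancy $O(nw^\epsilon/\epsilon)$. Its worst-case time is $O(1/\epsilon+\log_w n)$ for rank, $\mathrm{select}_0$ and updates, and $O(1+\log_w n)$ for $\mathrm{select}_1$.*

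Domingues [D2] later obtained redundancy $O(n\log^{(t)}w)$ with time $O(t+\log_w n)$, for $1\le t\le\log^*w$. That work uses the rank index and the cardinality reduction of [D1] as black boxes. To our knowledge, [D1] remains the simplest proof of Theorem A.

### What is new

We prove the following directly.

**Theorem B.** *There is a deterministic dynamic FID with redundancy $O(n\log w)$ and worst-case time $O(1+\log_w n)$ for all operations. Its table has $O(1)$ words and is computable in $O(w)$ time.*

Since $w^\epsilon=e^{\epsilon\ln w}\ge\epsilon\ln w$, Theorem B implies Theorem A for every $\epsilon$, constant or not.

The time and redundancy are those of [D2] for $t=1$. The contribution is the proof, which assumes only textbook B-trees and the fact that the most significant set bit of a word can be found in constant time [FW]. It makes three simplifications.

| Task | In [D1] | Here |
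|---|---|---|
| Rank among few keys | The fusion node of [PT], dynamically maintained multipliers, $O(1/\epsilon)$ rounds of compression, and an exponential tree | Store only the branching positions (Lemmas 1–3) |
| $\mathrm{select}_0$ among few keys | A partial-sums structure with lazily rebuilt representatives and its own rank index | Two rank searches and the low bits of the keys (Lemma 4) |
| Worst-case rebalancing | Gradual splits and merges throughout the trees | Constant-time node operations and ordinary global rebuilding |

We make no attempt to obtain practical constants.

Several ingredients are classical. Blind trie search appears in [AFK], B-trees of branching positions in [Fe], and collision-free multiplication in [FW]. Stale values with small packed corrections come from [Di, PD], and the reduction of $\mathrm{select}_0$ to a search from [GORR]. We also use the omission of shared high bits [El], global rebuilding [Ov], and paging [RR]. As in [D1], the keys lie unsorted in buckets of size $w^{O(1)}$ below a linear-space directory.

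## 2. Conventions

Write $[a]=\{0,\dots,a-1\}$, and let $x[c]$ be bit $c$ of $x$. For a finite set $S$ of nonnegative integers, put

$$\mathrm{ones}_S(x)=|\{a\in S:a<x\}|,\qquad \mathrm{zeros}_S(x)=x-\mathrm{ones}_S(x).$$

Both functions are nondecreasing. Let $\mathrm{sel}_1(r)$ be the member $x$ with $\mathrm{ones}(x)=r$. Let $\mathrm{sel}_0(r)$ be the nonmember $x$ with $\mathrm{zeros}(x)=r$.

It suffices to support $\mathrm{ones}$, $\mathrm{sel}_1$ and $\mathrm{sel}_0$, since the usual queries differ from these by index shifts and range checks. We test membership before each update, so only absent keys are inserted and only present keys are deleted.

We assume that $w$ exceeds a large constant, since otherwise a plain bit vector suffices. Arithmetic on $O(w)$-bit numbers takes constant time, and we also call such numbers words. Their most and least significant set bits, msb and lsb, can be found in constant time [FW].

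Fix the following powers of two:

- $k$, the largest one that is at most $w^{1/50}$, and $K=k^7$;
- $N$, the smallest one that is at least $w^4$, and $M=8N$;
- $f$, the smallest one that is at least $10\lg w$.

An *array* is a sequence of $O(k)$ fields of $f$ bits packed into a word. Using shifts and masks, we can read, write, insert or delete an entry, and split or concatenate arrays, in constant time. Multiplication by $(1,\dots,1)$ replicates a number or computes prefix sums.

We also use *parallel comparison*. Suppose words $\alpha,\beta$ are divided into equal fields whose top bits are clear. Set the top bits of $\beta$ and subtract $\alpha$. A top bit survives exactly where the field of $\alpha$ is at most that of $\beta$.

A *constant* is a word depending only on $w$. We use $O(1)$ constants, and each can be written down field by field in $O(w)$ time.

## 3. Searching among $k$ keys

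The first lemma is brute force by word parallelism.

**Lemma 1.** *Fix a prenex first-order formula $\varphi(i)$ with at most five variables, all ranging over $[K]$. Its atoms compare sums of terms, where a term is*

- *a variable, or a product of two variables;*
- *an input number in $[2^f]$; or*
- *$A[j]$, where $j$ is a variable and $A$ is an input array or bit string of length at most $K$, padded with zeros.*

*Then the least and greatest $i$ satisfying $\varphi$, if any, can be found in constant time.*

*Proof.* Divide a word into lanes of $2Kf$ bits, one for each assignment of the variables. This takes at most $2K^6f=2k^{42}f\le w$ bits. Order the lanes so that $i$ varies fastest and more deeply quantified variables vary more slowly.

We evaluate each term in all lanes at once. Variables and their products are constants, and an input number is replicated by one multiplication. If $A$ has $b$-bit entries, multiply it by the constant that holds $2^{(K-j)b}$ in each lane, where $j$ takes that lane's value. Each product fits in its lane and has $A[j]$ at offset $Kb$, so a shift and a mask extract it. Additions, parallel comparisons and bitwise operations now evaluate the quantifier-free part.

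Suppose the innermost quantifier is $\exists j$. The word of truth values consists of $K$ segments, one for each value of $j$. Multiply by the constant with a 1 at the start of each segment. No lane of the product exceeds $K$, and its $K$th segment is the lane-wise sum of the original segments. Extract this segment and compare its lanes with zero. This eliminates the quantifier.

Treat $\forall$ as $\neg\exists\neg$ and repeat. When only $i$ remains, apply lsb or msb. ∎

The next lemma is the main step. It gathers $k$ arbitrary bits of a word into a string short enough for Lemma 1, with no preprocessing of their positions.

**Lemma 2.** *Given $x\in[2^{4w}]$ and an array of positions $c_0,\dots,c_{k-1}\in[4w]$, we can compute in constant time a string $y$ of at most $K$ bits and an array $p$ such that $y[p_i]=x[c_i]$ for all $i$.*

*Proof.* Let $B=kf$, $Z=2^B$ and $R=\lceil 4w/B\rceil\ge k^5$. We work in base $Z$, so an array of length $k$ is exactly one digit.

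First, from any array $e$ of $k$ entries in $[2R]$, we can compute

$$\sigma(e)=\sum_{h\in\{e_0,\dots,e_{k-1}\}}Z^h$$

in constant time. Multiply $e$ by $\sum_{h<2R}Z^h$, which copies it into every digit. XOR the result with the constant that holds $h$ in every field of digit $h$. Field $i$ of digit $h$ is now zero exactly when $e_i=h$. A parallel comparison on fields turns the zero fields into 1 and the others into 0. A parallel comparison on digits then turns each nonzero digit into 1. The result is $\sigma(e)$.

Write $x=\sum_{h<R}x_hZ^h$ and $c_i=h_iB+o_i$ with $o_i\in[B]$. Since $B$ is a power of two, shifts and masks give the arrays $\mathbf h=(h_i)$ and $(o_i)$. We want a number $s\ge 0$ such that

$$is-h_i+h_j\ \ne\ i's-h_{i'}+h_{j'}\qquad\text{for all } i,i',j,j'\in[k]\text{ with } i<i'. \tag{1}$$

There are fewer than $k^4$ conditions, and each excludes at most one value of $s$. So the least solution is below $k^4$, and Lemma 1 finds it.

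Compute the array $e_i=R+is-h_i\in[2R]$, using the constant $(0,1,\dots,k-1)$. By (1), its entries are distinct. With $H=\{h_0,\dots,h_{k-1}\}$, we therefore have

$$\bigl(x\ \mathrm{AND}\ (Z-1)\sigma(\mathbf h)\bigr)\cdot\sigma(e)=\sum_{i<k}\ \sum_{h\in H}x_h\,Z^{R+is-h_i+h}.$$

By (1), all exponents on the right are distinct. Hence there are no carries, and digit $R+is$ of the product is $x_{h_i}$.

Let $y$ consist of digits $R,\dots,R+k^5-1$. It has $k^6f\le K$ bits, and the array $p_i=isB+o_i$ satisfies $y[p_i]=x[c_i]$. ∎

**Lemma 3.** *Let $a_0<\dots<a_{d-1}$ be keys in $[2^{4w}]$, each accessible in constant time, where $1\le d\le k$. Given the array $c_j=\mathrm{msb}(a_{j-1}\oplus a_j)$, $1\le j<d$, we can compute $|\{i:a_i\le x\}|$ in constant time.*

*Proof.* We may assume $x\in[2^{4w}]$. Consider the compacted binary trie of the keys, which is not stored. Its branching node $j$ separates leaves $j-1$ and $j$ and tests bit $c_j$. The tested positions decrease along every downward path. Thus leaf $i$ is in the right subtree of node $j$ exactly when $j\le i$ and no $t\in(j,i]$ has $c_t>c_j$.

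Walk down from the root, turning right at node $j$ when $x[c_j]=1$. The leaf reached is the greatest $i<d$ such that

$$\forall j\in(0,i]:\qquad x[c_j]=1\quad\text{or}\quad\exists t\in(j,i]:\ c_t>c_j.$$

Indeed, the leaf reached satisfies this condition, and each later leaf violates it at a node where the walk turned left. By Lemma 2, applied to $c$ padded with zeros, we may replace "$x[c_j]=1$" by "$\exists t:\ t=p_j$ and $y[t]=1$". Lemma 1 then finds $i$.

If $x=a_i$, return $i+1$. Otherwise let $b=\mathrm{msb}(x\oplus a_i)$. No node on the walk tests bit $b$, because $x$ and $a_i$ agree on all bits tested there. So every other key first differs from $a_i$ either above $b$ or below $b$.

A key of the first kind compares with $x$ as it does with $a_i$. The keys of the second kind lie on the same side of $x$ as $a_i$. Together with $a_i$, they form the maximal run $a_\lambda,\dots,a_{\rho-1}$ around $a_i$ with $c_t<b$ for all $\lambda<t<\rho$.

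Lemma 1 finds $\lambda$ and $\rho$. Return $\lambda$ if $x<a_i$, and $\rho$ otherwise. ∎

The last lemma of this section searches a sequence that is known only approximately.

**Lemma 4.** *Let $y_0\le\dots\le y_{d-1}$ be integers, with $d\le k$, and let $\tilde y_i$ be integers with $|\tilde y_i-y_i|\le N$. We can compute $|\{i:y_i\le r\}|$ in constant time from $r$, the array $(y_i\bmod M)$, and the two counts*

$$\lambda=|\{i:\tilde y_i\le r-N\}|,\qquad \rho=|\{i:\tilde y_i\le r+N\}|.$$

*Proof.* Sorting the $\tilde y_i$ preserves the counts and, by monotonicity of order statistics, the error bound. So assume they are sorted. Then $y_i\le r$ for $i<\lambda$, and $y_i>r$ for $i\ge\rho$.

For $\lambda\le i<\rho$ we have $|r-y_i|\le 2N$. In this range, $y_i>r$ exactly when $(r-y_i)\bmod M>2N$. Compute all these residues by one parallel subtraction. The answer is the least $i\ge\lambda$ that equals $\rho$ or has residue above $2N$, and Lemma 1 finds it. ∎

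## 4. Small sets

The data needed by Lemmas 3 and 4 fit in a word, and each entry depends on at most two adjacent keys. An ordinary B-tree can therefore maintain them.

**Lemma 5.** *Let $\ell\le 4w$. A set of $n\le N$ keys in $[2^\ell]$ can be kept in a string of exactly $n(\ell+32f)$ bits so that, given $n$ and $\ell$, all queries and updates take constant time.*

*Proof.* Store the keys, unsorted, in $n$ *slots* of $\ell$ bits. They are the leaves of a B-tree whose internal nodes have between $k/2$ and $k$ children. The root may have fewer, but it has at least two unless it is the only internal node. The height is $O(\log_kN)=O(1)$.

For an internal node, let $a_i$ be the smallest key under child $i$. The node's *record* consists of its degree $d$ and five arrays of length $d$. For each child $i$, these give:

1. its record number, if it is internal;
2. the number of keys under it;
3. the slot of $a_i$;
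4. $a_i\bmod M$;
5. $\mathrm{msb}(a_{i-1}\oplus a_i)$, if $i>0$.

*Queries.* Descend from the root, keeping count of the keys to the left of the current node. This count and the prefix sums of array 2 give the array $s_i=\mathrm{ones}(a_i)$.

- For $\mathrm{ones}(x)$, enter the last child with $a_i\le x-1$, using Lemma 3.
- For $\mathrm{sel}_1(r)$, enter the last child with $s_i\le r$, using Lemma 1.
- For $\mathrm{sel}_0(r)$, enter the last child with $\mathrm{zeros}(a_i)\le r$. Use Lemma 4 with $y_i=a_i-s_i$ and $\tilde y_i=a_i$. Lemma 3 supplies the counts, and array 4 and $(s_i)$ supply the residues.

Each descent finds the last key satisfying its inequality, together with its rank, or finds at the root that there is none. This answers the first two queries. For the third, a key $a$ precedes $\mathrm{sel}_0(r)$ exactly when $\mathrm{zeros}(a)\le r$. So $\mathrm{sel}_0(r)$ is $r$ plus the number of such keys.

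*Updates.* The textbook algorithm performs $O(1)$ insertions, deletions, splits and concatenations on child lists. Each takes constant time on our arrays. Entry $i$ of a node is computable in constant time from children $i-1$ and $i$. Only $O(1)$ entries are affected, and we recompute them bottom-up.

New slots and records are appended. After a deletion, we close each of the $O(1)$ vacancies by moving the last occupied slot or record into it. All references to a slot lie on the search path of its key. The reference to a record lies on the search path of its smallest key. So each move takes constant time.

*Layout.* The *index* consists of the root's record number followed by the records, placed $6kf$ bits apart. If there is one record, the index uses $(5n+2)f$ bits. If there are several, then $n\ge k$ and there are at most $1+4n/k\le 5n/k$ of them. In both cases the index fits in $32nf$ bits, and we pad it to that length.

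Let $g=\Theta(w/f)$ be a power of two. The string alternates between $g$ slots and $32gf$ bits of the index. Its last group has $g'\le g$ slots followed by $32g'f$ index bits. Any slot or record is then accessible in constant time.

Changing $n$ by one moves only the index bits of the last group, and there are $O(w)$ of these. We lengthen the string before an insertion and shorten it after a deletion. ∎

## 5. Large sets

### 5.1 Two observations

**Restriction.** Let $0\le\beta\le z<z'$, $s=\mathrm{ones}_S(z)$ and $T=\{a-\beta:a\in S,\ z\le a<z'\}$. For $z\le x<z'$,

$$\mathrm{ones}_S(x)=s+\mathrm{ones}_T(x-\beta),\qquad \mathrm{zeros}_S(x)=\beta-s+\mathrm{zeros}_T(x-\beta). \tag{2}$$

So a query on $S$ reduces to one query on $T$ if its argument (for ones) or its answer (for sel) lies in $[z,z')$. The correct interval is identified by

$$\mathrm{sel}_1(r)\ge z\iff\mathrm{ones}_S(z)\le r,\qquad \mathrm{sel}_0(r)\ge z\iff\mathrm{zeros}_S(z)\le r. \tag{3}$$

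In particular, if $S$ is cut into a lower and an upper part, a query on $S$ takes $O(1)$ queries on the parts. The dividing point is the minimum of the upper part.

**Pairs.** An *$L$-pair* stores a sequence in two containers of capacity $L$. The first holds the first $L$ items, or all of them if there are fewer. The second holds the rest. An insertion or deletion maintains this rule by moving at most one item between the containers.

When the second container becomes full, we *split*: each container becomes the first container of its own pair, with an empty second container. A split moves no items.

Starting from empty pairs, $I$ insertions and any number of deletions cause at most $I/L$ splits. Indeed, the total size of the second containers rises by at most one per insertion, never rises on a deletion, and falls by $L$ per split.

### 5.2 A directory

The next lemma is a version of the linear-space partial-sums structure of Bille et al. [B+]. It follows quickly from Lemmas 4 and 5, so we include a proof.

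A *directory* is a list of at most $u$ rows. Each row has three numbers in $[u+1]$ and a pointer, and each numeric column is promised to remain nondecreasing. Initially there is one row, with numbers $(0,0,0)$. There are three operations:

- *find* the last row whose entry in a given column is at most a given $r\ge0$;
- *insert* a row immediately after a found row;
- *add* a vector in $\{-1,0,1\}^3$ to all rows after a found row.

**Lemma 6.** *A directory with $d$ rows can be kept in the first $O(d+w)$ words of its memory, with constant-time initialization and worst-case time $O(1+\log_w d)$ per operation.*

*Proof.* We first handle a *short list*, with at most $k$ rows and entries in $[2^{3w}]$. Keep the rows in $k$ slots, with an array listing their slots in order. Lemma 1 finds a free slot, or the position of a given slot in the list.

For a column $(y_i)$, keep the exact array $(y_i\bmod M)$, and keep an old value $\tilde y_i$ in the slot of row $i$. An add updates the residues in parallel. It then refreshes the old values in one slot, taking the slots in cyclic order. Thus $|y_i-\tilde y_i|\le k$, and $y_i$ can be recovered from $\tilde y_i$ and its residue.

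Also keep the distinct numbers $k\tilde y_i+\mathrm{slot}(i)$ in a set given by Lemma 5. This set supplies the counts for Lemma 4, which performs find. A short list therefore takes $O(k)$ words and supports find, add, and reading, inserting or deleting a row at any position, all in constant time.

For general $d$, use a B-tree whose nodes are $k$-pairs of short lists. The bottom nodes hold the rows. A higher node has one row for each child, representing the first row below that child. A node stores each column only up to an additive constant. When we descend, the true values of a node's first row are known from its parent, and they determine these constants.

A find makes one search in each node on a root-to-bottom path. An add is applied, in each node on that path, to the rows after the one followed. In every other node all true values change equally, so no work is needed there.

An insert changes the bottom node. Whenever a node splits, we insert a row into its parent, first creating a new root with first row $(0,0,0)$ if necessary. Each level takes constant time.

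A node's first stored entry in a column never changes. It exceeds that of the node it was split from by at most $u$. So all stored entries are at most $(d+1)u<2^{3w}$.

Every nonroot node has at least $k$ rows, which bounds the height by $O(1+\log_w d)$. Nodes are allocated consecutively and never freed, so they occupy $O(d+k)$ words. Another $O(w)$ words hold the search path. ∎

### 5.3 Buckets

An *instance with parameter $m$*, where $1\le m\le u$, is an FID that starts empty and receives $O(m)$ insertions and any number of deletions. Put

$$\ell=\mathrm{msb}(u)-\mathrm{msb}(m)+\lg N.$$

The multiples of $2^\ell$ cut the universe into $O(1+m/N)$ *cells*.

The instance partitions the universe into intervals $[z,z')$ called *buckets*, starting with a single bucket. We maintain the invariant that all keys of a bucket lie in the cell containing $z$. The bucket stores their low $\ell$ bits in an $N$-pair of sets from Lemma 5.

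A directory holds, for each bucket, the row $(z,\mathrm{ones}(z),\mathrm{zeros}(z))$ and a pointer to the pair. By (2) and (3), with $\beta$ the start of the cell, a query takes one find and $O(1)$ small-set queries.

To insert or delete $x$, find its bucket $[z,z')$ and proceed as follows.

1. If the cell of $x$ starts after $z$, cut the bucket at the start of that cell. The new right bucket contains $x$ in its interval and, by the invariant, has no keys.
2. Update the pair of the bucket of $x$, and add $\pm(0,1,-1)$ to all later rows.
3. If the pair splits, start a new bucket at the smallest key of its upper half.

Each new bucket costs one directory insert, and these steps preserve the invariant. Buckets are never merged.

Step 1 creates at most one bucket per cell, and step 3 creates $O(m/N)$ buckets in total. So there are $O(1+m/N)$ buckets, and every operation takes $O(1+\log_w m)$ time.

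### 5.4 Keeping $m$ close to $n$

Keep an *old* and a *new* instance, with all keys of the new instance smaller than all keys of the old one. An update of $x$ goes to the old instance if that instance is nonempty and $x$ is at least its minimum. Otherwise it goes to the new instance.

After each update, move the four smallest keys of the old instance, or all that remain, to the new one. If the old instance is now empty, the current *phase* ends. Discard the old instance, rename the new one as old, and create an empty new instance with $m=\max(1,n)$. This takes constant time. Initially both instances are empty and have parameter 1.

A phase that starts with $n_0$ keys lasts at most $n_0/3+1$ updates. During it, $(n+3)/(n_0+3)$ stays in $[2/3,4/3]$. An instance lives for at most two phases. It therefore receives $O(m)$ insertions, and $m=\Theta(n+1)$ throughout its life.

Consequently, operations take $O(1+\log_w n)$ time, and the buckets of both instances consist of $O(1+n/N)$ strings. By Lemma 5, the total length $\Lambda$ of these strings satisfies

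$$\Lambda\le n\lg(u/n)+O(n\log w). \tag{4}$$

Also, $\Lambda=O(nw)$, and $\Lambda$ changes by $O(w)$ per update.

### 5.5 Placing the strings in memory

**Lemma 7.** *The two instances can be kept in the first $\Lambda+O(n+w^4)$ bits of memory, with constant-factor slowdown.*

*Proof.* Cut each bucket string into *pages* of $P=\Theta(w^3)$ bits, where $P$ is a power of two. A string has $O(Nw/P)=O(w^2)$ pages, and an empty string has none.

Each instance has a *control area*. This holds its directory and, for each string, its number of keys and a page table of $O(w^2)$ words. Space there is allocated consecutively, and page tables need no initialization. A control area has $O(w^2(1+n/N))$ words. It is reused when its instance is discarded.

The pages of both instances lie in a common *pool* of $Q$ consecutive frames. A frame has $P+O(w)$ bits and holds a page and the address of its page-table entry. Free frames form a doubly linked list. A new page takes a free frame, and we append a frame only if none is free. Whenever the last frame is freed, we drop it at once.

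After each update, run $C$ steps of a cleaner, where $C$ is a large constant. The cleaner repeats the following round, which takes $O(w^2)$ steps.

> If the last frame is free, drop it. Otherwise, if the free list is nonempty, take a frame from the list, copy the last frame into it, redirect the page-table entry, and free the source.

During a copy, writes to the source go to both frames. If the source's page is released meanwhile, the round ends and both frames are freed.

For a suitable constant $\gamma$, the number of pages is at most

$$\Phi=\Lambda/P+\gamma(1+n/N).$$

This quantity changes by $O(w^{-2})$ per update. We claim that $Q\le\Phi+O(1)$ at all times.

The claim holds whenever the free list is empty, because then every frame except a possible copy target holds a page. Otherwise, consider the last moment at which the list was empty, say $t$ updates ago. No frame has been appended since, so every round begun and ended since then has decreased $Q$. There have been $\Omega(Ct/w^2)-O(1)$ such rounds, while $\Phi$ has fallen by at most $O(t/w^2)$. This proves the claim for large $C$.

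The pool therefore occupies $(\Phi+O(1))(P+O(w))=\Lambda+O(n+w^3)$ bits.

Finally, let $w'=\Theta(w)$ be a power of two. After $O(1)$ words of global variables, divide memory into groups of $w'+2$ words. In each group, give $w'$ words to the pool and one word to each control area. This stretches the pool by a factor $1+O(1/w)$, so it still ends by bit $\Lambda+O(n+w^3)$. Each control area ends by bit $O(w^2)\cdot O(w^2(1+n/N))=O(w^4+n)$. ∎

### 5.6 Proof of Theorem B

It remains to absorb the additive $O(w^4)$ when $n$ is small.

Keep the $\min(n,N)$ smallest keys at the start of memory, using Lemma 5 with $\ell=\lceil\lg u\rceil$. If $n>N$, keep the other $n'=n-N$ keys in the structure of Lemma 7. It starts at the first word boundary after the small set, which is then full.

This second structure is created in constant time when $n$ exceeds $N$, and it is discarded when $n$ returns to $N$. An update moves at most one key between the two parts, and queries combine as in Section 5.1. So all operations take $O(1+\log_w n)$ worst-case time.

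If $n\le N$, then $\lg n=O(\log w)$, and the space is

$$n(\lceil\lg u\rceil+32f)=n\lg(u/n)+O(n\log w).$$

If $n>N$, then $w^4<n$. By (4) and Lemma 7, the space is at most

$$N\lg\frac uN+n'\lg\frac u{n'}+O(n\log w)\ \le\ n\lg\frac un+O(n\log w).$$

Here we used $N\lg(n/N)+n'\lg(n/n')\le n$, which says that binary entropy is at most 1.

Since $\binom un\ge(u/n)^n$, the redundancy is $O(n\log w)$ in both cases. This proves Theorem B, and hence Theorem A. ∎

## References

- **[AFK]** M. Ajtai, M. Fredman and J. Komlós. Hash functions for priority queues. *Information and Control* 63, 1984.
- **[B+]** P. Bille et al. Dynamic relative compression, dynamic partial sums, and substring concatenation. *Algorithmica* 80, 2018. arXiv:1504.07851.
- **[Di]** P. F. Dietz. Optimal algorithms for list indexing and subset rank. WADS 1989.
- **[D1]** G. M. Domingues. Compressing dynamic fully indexable dictionaries in Word-RAM. arXiv:2603.23119, 2026.
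- **[D2]** G. M. Domingues. Achieving optimal redundancy for small dynamic rank/select dictionaries. arXiv:2610.01853, 2026.
- **[El]** P. Elias. Efficient storage and retrieval by content and address of static files. *Journal of the ACM* 21, 1974.
- **[Fe]** D. E. Ferguson. Bit-Tree: a data structure for fast file processing. *Communications of the ACM* 35, 1992.
- **[FS]** M. L. Fredman and M. E. Saks. The cell probe complexity of dynamic data structures. STOC 1989.
- **[FW]** M. L. Fredman and D. E. Willard. Surpassing the information theoretic bound with fusion trees. *Journal of Computer and System Sciences* 47, 1993.
- **[GORR]** R. Grossi, A. Orlandi, R. Raman and S. S. Rao. More haste, less waste: lowering the redundancy in fully indexable dictionaries. STACS 2009.
- **[KLZ]** W. Kuszmaul, J. Liang and R. Zhou. Succinct dynamic rank/select: bypassing the tree-structure bottleneck. arXiv:2510.19175, 2025.
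- **[Ov]** M. H. Overmars. *The Design of Dynamic Data Structures.* Springer, 1983.
- **[PD]** M. Pătraşcu and E. D. Demaine. Tight bounds for the partial-sums problem. SODA 2004.
- **[PT]** M. Pătraşcu and M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014. arXiv:1408.3045.
- **[RR]** R. Raman and S. S. Rao. Succinct dynamic dictionaries and trees. ICALP 2003.
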